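\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Set-up}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}\newcommand{\PP}{\mathbb P}\newcommand{\A}{\mathbb A}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\PsAut}{PsAut}
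\DeclareMathOperator{\Bir}{Bir}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nef}{Nef}\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Mov}{Mov}\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Pos}{Pos}\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\dv}{div}

\title{A uniform relative cone theorem for families of IHS manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a uniform version of the relative cone conjecture for klt $K$-trivial fibrations in IHS manifolds over curves. Fix the deformation type, the Picard discriminant of the generic fibre and the relative Picard number of a terminalisation. Then only finitely many movable cones occur, together with their chambers and their group actions. In particular the number of minimal models is bounded independently of the curve and of the number and nature of the singular fibres. The same holds over smooth bases of any dimension for flat families whose fibres have canonical singularities.
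\end{abstract}

\maketitle

\section{Introduction}

A $K$-trivial variety can have infinitely many contractions and infinitely many flops. The cone conjecture of Morrison \cite{Mor93} and Kawamata \cite{Kaw97}, extended to pairs by Totaro \cite{Tot10}, says that this is entirely due to symmetries. We recall its relative form.

\begin{definition}
A \emph{klt $K$-trivial fibration} is a fibration $\pi\colon (X,B)\to S$, where $(X,B)$ is a $\Q$-factorial klt pair with $K_X+B\equiv_S0$. We call it an \emph{IHS fibration} if its general fibre is an irreducible holomorphic symplectic (IHS) manifold.
\end{definition}

\begin{conjecture}\label{conj}
For a klt $K$-trivial fibration, the actions of $\Aut(X/S,B)$ on the effective nef cone $\Nef^e(X/S)$ and of $\PsAut(X/S,B)$ on the effective movable cone $\overline{\Mov}{}^e(X/S)$ have rational polyhedral fundamental domains.
\end{conjecture}

For a single IHS manifold this is due to Markman \cite{Mar11}, Markman--Yoshioka \cite{MY15} and Amerik--Verbitsky \cite{AV17,AV20}, and over non-closed fields to Takamatsu \cite{Tak21}. Building on work of Li--Zhao \cite{LZ22}, H\"oring, Pacienza and Xie \cite[Theorems 1.3 and 1.4]{HPX24} proved it for IHS fibrations of the four known deformation types over $\Q$-factorial bases. They also showed that such a fibration has finitely many small $\Q$-factorial modifications (SQMs) up to isomorphism. Their proof needs only the semiampleness of nef divisors on the fibre. This is now known for all IHS manifolds, by Engel--Mauri \cite{EM26} and OpenAI \cite{OAI26}, so their theorem holds for every deformation type. There are analogues for singular symplectic fibres \cite{FLTZ25,Fau25}, and Li--Zheng \cite{LZ26} construct fundamental domains for movable cones that contain lines.

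These results treat one fibration at a time, and do not say what the number of models depends on. On a single IHS manifold the walls are orthogonal to classes of bounded square, so the Picard lattice controls the chambers. A fibration has further walls, coming from curves in its singular fibres, and the Torelli theorem does not describe them. We show that they can nevertheless be controlled uniformly.

\begin{definition}
The \emph{cone datum} of an IHS fibration $(X,B)\to S$ is the triple $(V,\cA,G)$, up to $\Q$-linear isomorphism, where
\begin{itemize}
\item[-] $V=N^1(X/S)_\Q$;
\item[-] $\cA\subset V_\R$ is the disjoint union of the cones $\Amp(X'/S)$ over all SQMs $X\dashrightarrow X'$ over $S$;
\item[-] $G\subset \mathrm{GL}(V)$ is the image of $\PsAut(X/S,B)$.
\end{itemize}
We write $\delta(X/S)$ for the absolute value of the discriminant of the Beauville--Bogomolov--Fujiki form on the Picard group of the generic fibre. We write $\rho^t(X/S,B)$ for the relative Picard number of a $\Q$-factorial terminalisation, that is, $\rho(X/S)$ plus the number of exceptional divisors of log discrepancy at most one.
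\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
Fix a deformation type $\mathfrak D$ of IHS manifolds and integers $\delta,\rho$. Consider all IHS fibrations $(X,B)\to C$ of type $\mathfrak D$, over all smooth curves $C$, such that
\[
\delta(X/C)\le\delta\qquad\text{and}\qquad\rho^t(X/C,B)\le\rho .
\]
They have only finitely many cone data. Moreover there is a constant $\nu=\nu(\mathfrak D,\delta,\rho)$ such that, for each of them,
\begin{enumerate}[(a)]
\item Conjecture \ref{conj} holds for every SQM of $(X,B)$ over $C$, with fundamental domains having at most $\nu$ extremal rays;
\item there are at most $\nu$ SQMs up to isomorphism over $C$;
\item every SQM has at most $\nu$ contractions over $C$, up to its automorphisms over $C$.
\end{enumerate}
\end{theorem}

The qualitative statements are those of \cite{HPX24} combined with \cite{EM26,OAI26}. What is new is the uniformity. For a bounded family of fibrations one can try to apply the cone conjecture to the total family, as in \cite{FHS25,EFG25}. The fibrations in Theorem \ref{thm:main} do not form a bounded family: the genus of $C$, the number of singular fibres and the orders of tangency with the discriminant are all unbounded. In each dimension there are finitely many deformation types with $b_2\ge5$ \cite[Corollary 1.3]{EM26}, so for those $\nu$ depends only on $\dim X$, $\delta$ and $\rho$.

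The minimal models of a variety of Kodaira dimension one are SQMs of one another over the canonical model. Hence we obtain:

\begin{corollary}
Let $X$ be a $\Q$-factorial terminal good minimal model of Kodaira dimension one, whose Iitaka fibration $X\to C$ has IHS general fibre of type $\mathfrak D$. Then the number of isomorphism classes of minimal models of $X$ is bounded in terms of $\mathfrak D$, $\delta(X/C)$ and $\rho(X)$.
\end{corollary}

When the singular fibres are mild, the base may have any dimension.

\begin{theorem}\label{thm:higher}
Fix $\mathfrak D$ and $\delta$. The conclusions of Theorem \ref{thm:main} hold for the class of flat IHS fibrations $X\to S$ of type $\mathfrak D$ such that $S$ is smooth, every fibre has canonical singularities and $\delta(X/S)\le\delta$. The constant does not depend on $\dim S$.
\end{theorem}

We do not prove uniformity for worse fibres over bases of dimension at least two, and our constants are not effective. Over curves, however, both numerical hypotheses are needed.

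\begin{proposition}\label{prop:sharp}
\begin{enumerate}[(a)]
\item There are smooth families of K3 surfaces over a curve with $\rho^t=3$ for which the least number of rays of a fundamental domain is arbitrarily large.
\item The K3 fibrations over curves with canonical total space, $\delta(X/C)=4$ and $\rho(X/C)=9$ have infinitely many cone data. Thus $\rho^t$ cannot be replaced by $\rho$.
\end{enumerate}
\end{proposition}

The heart of the paper is Theorem \ref{thm:local}, a uniform geography of models for degenerations with a fixed number of components. Given infinitely many such degenerations, we realise a subsequence as curves transverse to a fixed divisor in one smooth variety $T$, and run the minimal model program once over $T$. A count of multiplicities shows that this program restricts to each of the curves. The use of toroidal models and of a minimal model over a large base goes back to Abramovich--Karu \cite{AK00} and Karu \cite{Kar00}. The function $w$ below is essentially the weight function of Musta\c t\u a--Nicaise \cite{MN15}. Our treatment of the generic fibre is a uniform version of arguments from \cite{MY15,Tak21}.

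\section{Notation and basic definitions}

We work over $\C$. A fibration is a projective surjection with connected fibres between normal quasi-projective varieties. We write $a(E;X,B)$ for the log discrepancy. A \emph{small modification} of $X$ over $S$ is a normal variety, projective over $S$ and isomorphic to $X$ in codimension one over $S$. It need not be $\Q$-factorial.

\subsection{Cones}

For an open convex cone $M$ in a vector space with a rational structure, $M^+$ is the convex hull of the rational points of $\overline M$. The \emph{cells} of a hyperplane arrangement are the relatively open convex sets on which every defining form has constant sign, zero included.

\begin{lemma}[{\cite[\S4]{Loo14}}]\label{lem:loo}
Suppose that $\overline M$ contains no line, and let $\Gamma$ be a linear group preserving $M$ and a lattice. Suppose that $\Gamma\cdot\Pi\supset M$ for a rational polyhedral cone $\Pi\subset\overline M$. Then $\Gamma\cdot\Pi=M^+$, the action on $M^+$ has a rational polyhedral fundamental domain, and $\Gamma$ is finitely generated.
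\end{lemma}

\subsection{IHS manifolds}

Let $F$ be a projective IHS manifold, $q$ the Beauville--Bogomolov--Fujiki form on $\Lambda=H^2(F,\Z)$, and $\Pos(F)\subset \Pic(F)_\R$ the positive cone. We use the following facts.

\begin{enumerate}
\item[(H1)] Nef line bundles on $F$ are semiample \cite[Theorem 1.1]{EM26}. By \cite{LP16}, klt pairs on $F$ therefore have good minimal models. Rational classes in the closed movable cone are then effective \cite[\S5]{HPX24}. So are all rational classes in $\overline{\Pos}(F)$, since their Zariski decompositions are rational \cite{Bou04}.
\item[(H2)] The monodromy group $\Mon^2$ has finite index in $O(\Lambda)$ \cite{Ver13}. Its subgroup of Hodge isometries is $W_{\rm Exc}\rtimes\Mon^2_{\Bir}$. Here $\Mon^2_{\Bir}$ is the image of $\Bir(F)$, and $W_{\rm Exc}$ is generated by the reflections in prime exceptional divisors. The group $W_{\rm Exc}$ acts simply transitively on its chambers in $\Pos(F)$, one of which is the interior $\Mov^\circ(F)$ of the movable cone \cite[\S6]{Mar11}.
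\item[(H3)] The kernel of $\Bir(F)\to O(\Lambda)$ is finite, and its order is a deformation invariant \cite[Theorem 2.1]{HT13}.
\item[(H4)] The \emph{walls} $z^\perp$, for $z\in\Pic(F)$ a primitive MBM class, cut $\Pos(F)$ into the $W_{\rm Exc}$-translates of the ample cones of the IHS birational models of $F$ \cite{Mar11,AV15}. If $b_2(F)\ge5$, then $-b\le q(z)<0$ with $b$ depending only on the deformation type \cite{AV17,AV20}.
\end{enumerate}

\begin{remark}\label{rem:smooth}
Let $Y$ be the generic fibre of an IHS fibration. As usual we identify the geometric generic fibre $\overline Y$ with a very general fibre. No wall contains $\Pic(Y)_\R$, because this space contains an ample class. So a general ample class on an SQM of $Y$ lies on no wall, and by (H4) every SQM of $Y$ is again smooth and IHS.
\end{remark}

\subsection{Birational geometry}

Let $X\to S$ be a fibration. A vertical divisor $D$ is \emph{very exceptional} if every prime divisor of $S$ is the image of a prime divisor that is not a component of $D$. We use the negativity lemma in the following form \cite[Lemma 3.3]{Bir12}: a very exceptional divisor whose class lies in $\overline{\Mov}(X/S)$ is anti-effective.

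If the very general fibre of a klt pair over $S$ has a good minimal model, then the pair has one over $S$, and every MMP with ample scaling terminates \cite[Theorem 2.12, Corollary 2.9]{HX13}.

\begin{lemma}\label{lem:finite}
Let $(X,B)\to S$ be an IHS fibration and $P\subset\Eff(X/S)$ a rational polyhedral cone. There is a finite set $\cM$ of birational contractions of $X$ over $S$ with the following properties.
\begin{enumerate}[(a)]
\item Every rational $D\in P$ has a terminating $D$-MMP over $S$ whose varieties, including the bases of the flips, all belong to $\cM$.
\item If $X'\in\cM$ is $\Q$-factorial, the classes of $P$ with nef push-forward to $X'$ form a rational polyhedral cone.
\end{enumerate}
\end{lemma}

\begin{proof}
Enlarge $P$ to a rational polyhedral cone $P'\subset\Eff(X/S)$ with an ample class $A$ in its interior. By (H1) and \cite[Theorem 3.3]{HPX24}, the cone $P'$ is a finite union of rational polyhedral cones, on each of which one birational contraction gives a semiample model for all classes. Hence the classes of $P'$ have finitely many ample models. Let $\cM$ consist of the birational ones.

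Run the $D$-MMP with scaling of $A$, and let $\varphi\colon X\dashrightarrow X'$ be one of its varieties or the base of one of its flips. For some $t>0$ the class $D+tA$ is the pull-back of a nef class on $X'$ plus an effective $\varphi$-exceptional divisor. It lies in the interior of $P'$. Adding the pull-back of a small ample class on $X'$ gives a class of $P'$ with ample model $X'$. This proves (a).

The nef cone of a klt $K$-trivial fibration meets every rational polyhedral cone of effective classes in a rational polyhedral cone \cite[Theorem 2.7]{LZ22}. Applied to $X'$, this gives (b).
\end{proof}

\begin{lemma}\label{lem:restrict}
Let $T$ be smooth, with \'etale coordinates $s,h_1,\dots,h_k$ centred at a point $o$. Assume that the curve $C=\{h_1=\dots=h_k=0\}$ is irreducible and meets $\{s=0\}$ only at $o$. Let $\cX\to T$ be a fibration, smooth along its fibres over $C\setminus\{o\}$, with $K_\cX$ $\Q$-Cartier. Let $(\cX,\cB)$ be klt, with $\cB$ supported over $\{s=0\}$. Suppose that
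\[
\bigl(\cX,\ \cB+c\dv(s)+\textstyle\sum_j\dv(h_j)\bigr)
\]
is lc for some $c>0$. Then $X=\cX\times_TC$ is a normal variety. At every codimension one point of $X$, the variety $\cX$ is smooth and the $h_j$ are part of a system of coordinates.
\end{lemma}

\begin{proof}
Every component of $X$ has codimension at most $k$. In an lc pair, the coefficients of the Cartier boundary divisors containing a subvariety add up to at most its codimension \cite[Theorem 18.22]{Kol92}. So no component of $X$ lies in $\{s=0\}$. Thus $X$ is irreducible of codimension $k$ and generically smooth. As $\cX$ is Cohen--Macaulay, $X$ is reduced.

The variety $X$ is an lc centre of $(\cX,\cB+\sum\dv(h_j))$. A smaller lc centre cannot lie in $\{s=0\}$, because $c>0$. It cannot meet $X\setminus X_o$ either, since there the pair has normal crossings and $X$ is its smallest stratum. So $X$ is a minimal lc centre, hence normal \cite[Theorem 9.1]{Fuj11}. The last assertion holds at every smooth point of $X$, because $X$ is cut out by the regular sequence $h_1,\dots,h_k$.
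\end{proof}

\section{A uniform geography of models for degenerations}

\begin{setup}\label{setup}
Let $\cY\to Z$ be a smooth projective family of IHS manifolds of dimension $d$ over a reduced quasi-projective scheme. Let $\cL_1,\dots,\cL_n$ be line bundles on $\cY$. Let $\Pi\subset\R^n$ be a rational polyhedral cone such that $\sum x_j\cL_j$ is $\Q$-effective on every fibre for every rational $x\in\Pi$.
\end{setup}

\begin{definition}
Let $(C,o)$ be a pointed smooth curve, $\gamma\colon C\setminus\{o\}\to Z$ a morphism, and $Y_\gamma$ the generic fibre of $\gamma^*\cY$. A \emph{terminal degeneration} is a fibration $X\to C$ with a klt pair $(X,B)$, not necessarily $\Q$-factorial, such that
\begin{itemize}
\item[-] $K_X+B\equiv_C0$;
\item[-] the generic fibre of $X$ is given as a small modification of $Y_\gamma$;
\item[-] every exceptional divisor with centre in $X_o$ has log discrepancy greater than one.
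\end{itemize}
\end{definition}

We regard a terminal degeneration as a germ, and shrink $C$ around $o$ freely. In particular $B$ is supported on $X_o$.

\begin{theorem}\label{thm:local}
In Set-up \ref{setup}, fix $r\ge1$. There are an integer $m_0$ and a finite set $\Sigma$ of rational polyhedral cones in $\Pi\times\R^r$ with the following property.

Let $(X,B)\to(C,o)$ be a terminal degeneration whose fibre $X_o$ has $r$ components. Then their multiplicities are at most $m_0$. Moreover one can number them $E_1,\dots,E_r$ and extend the $\cL_j$ to $\Q$-divisors $L_j$ on $X$ so that the divisors
\[
D(v)=\sum x_jL_j+\sum y_jE_j,\qquad v=(x,y)\in\Q^n\times\Q^r,
\]
satisfy:
\begin{itemize}
\item[$(*)$] Suppose that $v\in\Pi\times\R^r$ and that $D(v)$ is ample over $C$ on a small modification $X'$ of $X$. Then $v$ lies in a cone $\sigma\in\Sigma$ such that $D(v')$ is nef on $X'_o$ for every rational $v'\in\sigma$ for which it is $\Q$-Cartier on $X'$.
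\end{itemize}
\end{theorem}

\begin{proof}
There are countably many rational polyhedral cones. So if the theorem fails, there is a sequence of terminal degenerations $(X_i,B_i)\to(C_i,o)$ with $r$ components such that no pair $(m_0,\Sigma)$ works for infinitely many of them. We construct a pair that does. We may pass to subsequences. We may also replace $C_i$ by an \'etale neighbourhood of $o$: this does not change the special fibres, and extensions of the $\cL_j$ descend up to $\Q$-linear equivalence.

\medskip
\emph{Step 1. A toroidal model.}
Choose a local parameter $s$ on each $C_i$, so that $C_i\setminus\{o\}$ maps to $Z\times\A^1$. Replace $Z$ by a closed subset of $Z\times\A^1$ that is minimal among those containing infinitely many of the curves, and keep only these curves. Then $Z$ is irreducible, $s$ is a function on $Z$, and
\begin{equation}\label{eq:generic}
\text{a proper closed subset of $Z$ contains only finitely many of the curves.}
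\end{equation}

Let $\Omega$ be a volume form on the generic fibre of $\cY\to Z$. By weak toroidalisation \cite{AK00}, \cite[Theorem 1.1]{ADK13}, the family is birational to a toroidal morphism
\[
f\colon(W,\Delta)\to(\overline Z,\Delta_Z)
\]
of smooth projective varieties with simple normal crossing divisors. We can arrange that $W\setminus\Delta$ is an open subset of $\cY$ on which $\Omega$ generates $\omega_{\cY/Z}$, and that $s$ extends to a morphism $\overline Z\to\PP^1$ with $s^{-1}(0)\subset\Delta_Z$. By \eqref{eq:generic} we may assume that no curve maps into $\Delta_Z$. We also write $f$ for the induced map of cone complexes.

Let $R$ be the divisor of $\Omega$ as a rational section of the relative log canonical bundle of $f$. It is supported on $\Delta$, so it defines a function $w$ on the cone complex of $W$ that is linear on each cone. The coefficient of a horizontal component of $\Delta$ in $R$ is its log discrepancy over the generic fibre of $\cY$, hence at least one. We can therefore define
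\[
w_{\min}(a)=\min\{w(p)\mid f(p)=a\}
\]
on the cone complex of $\overline Z$.

This function is continuous and rational piecewise linear. To see this, subdivide so that every cone maps onto a cone \cite[\S4]{AK00}. Since $f$ is proper, a cone mapping onto a face of a cone $\tau$ is a face of a cone mapping onto $\tau$. So on $\tau$ the function $w_{\min}$ is a minimum of finitely many continuous piecewise linear functions, one for each cone mapping onto $\tau$. Toroidal modifications do not change $w$, so we may assume that $w_{\min}$ is linear on each cone, with $W$ and $\overline Z$ still smooth.

Passing to a subsequence, the images in $\overline Z$ of the points $o\in C_i$ lie in one stratum and in one Zariski chart. Since $s$ has order one on $C_i$, it is a local equation of one component of $\Delta_Z$. So we may choose the chart $Z^\circ$ with $\Delta_Z=\{sz_1\cdots z_l=0\}$, our stratum being $\{s=z_1=\dots=z_l=0\}$. From now on we work over $Z^\circ$. Multiply $\Omega$ by a monomial in $s,z_1,\dots,z_l$ with rational exponents, so that
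\begin{equation}\label{eq:norm}
w_{\min}=0,\qquad\text{hence}\qquad R\ge0 .
\end{equation}
A power of $\Omega$ is still a rational pluricanonical form, so its orders of vanishing make sense as rational numbers.

Fix a positive multiple $\mu$ of $r!$ such that $\mu R$ is integral and the following holds: for every cone $\tau$ of $W$ and every lattice point $a$, the vertices of the polyhedron $\tau\cap f^{-1}(a)$ have denominators dividing $\mu$. This is possible by Cramer's rule.

We will use the base change properties of toroidal, that is log smooth, morphisms \cite{Kat89,Kat94}. Let $(T,\Delta_T)$ be a simple normal crossing pair, mapping to $Z^\circ$ so that the preimage of $\Delta_Z$ lies in $\Delta_T$. Let $W_T$ be the normalisation of the main component of $W\times_{\overline Z}T$. It is the fibre product of fine saturated log schemes. So it is toroidal over $T$, and its relative log canonical bundle is pulled back from $W$. Its cones are fibre products of cones, with the induced lattices. Every point of the fibre product of the cone complexes is represented, because the proper toroidal morphism $f$ maps strata onto strata.

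\medskip
\emph{Step 2. The components of the special fibres.}
Fix $i$, and let $a^{(i)}_j$ be the order of $z_j$ at $o\in C_i$. The cones of $W_{C_i}$ have the form
\[
\{(p,m)\in\tau\times\R_{\ge0}\mid f(p)=m\cdot(1,a^{(i)}_1,\dots,a^{(i)}_l)\}.
\]
Each of their rays contains a nonzero lattice vector with $m\in\{0,\mu\}$. For a prime divisor $E$ over $o$ on any birational model of $X_i$, put
\[
m(E)=\ord_E(s),\qquad w(E)=1+\ord_E(\Omega\wedge ds/s).
\]
Then $w(E)$ is the sum of $\ord_E(R)$ and of the log discrepancy of $E$ for the toroidal pair $W_{C_i}$. If $E$ is toroidal, with primitive lattice point $(p,m)$, then $w(E)=w(p)$ and $m(E)=m$. Otherwise $w(E)\ge1$. By \eqref{eq:norm} some toroidal $E$ has $w(E)=0$.

On $X_i$ the divisor $\dv(\Omega\wedge ds/s)+B_i$ is vertical and numerically trivial, so it is a multiple of the fibre. Hence
\[
a(E;X_i,B_i)=w(E)+c_i\,m(E)
\]
for a real number $c_i$, which is positive because the pair is klt. Since the degeneration is terminal, the set of components of its special fibre is
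\[
I_i=\{E\mid w(E)+c_i\,m(E)\le1\}.
\]
All its members are toroidal.

We claim that $m(E)\le m_0:=r(d+1)\mu$ for $E\in I_i$. Write the lattice point of $E$ as $e=\sum\lambda_je_j$ with $\lambda_j>0$, where the $e_j$ are at most $d+1$ linearly independent lattice vectors in one cone, each with $m\in\{0,\mu\}$. If there is only one term, then $m(E)\le\mu$. Otherwise choose $e_j$ with $m(e_j)=\mu$ and $\lambda_j\ge m(E)/((d+1)\mu)$. For integers $0\le t<\lambda_j$, the lattice points $e-te_j$ lie on distinct rays and satisfy $m>0$ and $w+c_im\le1$. They define distinct members of $I_i$. So $\lambda_j\le r$, which proves the claim.

The set $I_i$ does not change if we increase $c_i$ to $\min_{E\in I_i}(1-w(E))/m(E)$. This rational number lies in a finite set, since $w(E)\in\frac1\mu\Z\cap[0,1)$ and $m(E)\le m_0$. Passing to a subsequence, we find a rational $c>0$ and an integer $m_1$ such that, for all $i$,
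\begin{equation}\label{eq:type}
I_i=\{E\mid w(E)+c\,m(E)\le1\},\qquad |I_i|=r,\qquad\sum_{E\in I_i}m(E)=m_1 .
\end{equation}

\medskip
\emph{Step 3. A common base.}
Passing to a subsequence again, we may assume that $a^{(i)}_j-a^{(1)}_j$ is a non-negative multiple of $\mu$ for all $i$ and $j$. Define $T\subset Z^\circ\times\A^l$ by the equations
\[
z_j=s^{a^{(1)}_j}u_j^{\mu},\qquad j=1,\dots,l .
\]
The map $(s,u)\colon T\to\A^{1+l}$ is smooth, being a base change of $(s,z)\colon Z^\circ\to\A^{1+l}$. The divisor $T_0=\{s=0\}$ is the product of our stratum with $\A^l$. We keep only the component of $T$ containing it, and put $\Delta_T=\{su_1\cdots u_l=0\}$.

After an \'etale base change, every $C_i$ lifts to a curve in $T$ transverse to $T_0$ at $o$. The curve $C_1$ passes through
\[
T_0^\circ=T_0\cap\{u_1\cdots u_l\ne0\}.
\]
As $T\to\overline Z$ is generically finite, \eqref{eq:generic} also holds for $T$.

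Let $\cW$ be a projective toroidal resolution of $W_T$ on which the following divisors appear:
\begin{itemize}
\item[-] the toroidal divisors $\cE_j$ dominating $T_0$ with $\ord(R)+c\ord(s)\le1$, which are finite in number;
\item[-] for every $j$, a toroidal divisor dominating $\{u_j=0\}$ with $\ord(u_j)=1$ and $\ord(R)=0$, which exists by \eqref{eq:norm} and the choice of $\mu$.
\end{itemize}
Over $T_0^\circ$ all strata of the preimage of $T_0$ are smooth over the base. So $\cW\times_TC_1$ is a normal crossing model with the same numerical data, and $I_1$ is the set of components of the fibres of the $\cE_j$ over $o\in C_1$.

The components of the fibres of the $\cE_j$ therefore form a finite \'etale cover of $T_0^\circ$ of degree $r$. It is pulled back under $u_j\mapsto u_j^\mu$ from the cover obtained with exponent $1$ in place of $\mu$. Since $r!$ divides $\mu$, it has trivial monodromy around each $\{u_j=0\}$, so it extends to a finite \'etale cover of $T_0$. Cover $T_0$ by finitely many \'etale neighbourhoods in $T$ over which this cover splits. Replace $T$ by one to which infinitely many curves lift; we no longer need $C_1$. We can keep $T$ and $T_0$ irreducible. Now there are exactly $r$ divisors $\cE_1,\dots,\cE_r$, and
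\begin{equation}\label{eq:sum}
\sum_{j=1}^r\ord_{\cE_j}(s)=m_1 .
\end{equation}
We may also assume that $K_T+T_0$ has a generator $\omega$.

\medskip
\emph{Step 4. A minimal model over $T$.}
For a divisor $Q$ over $\cW$ put
\[
\alpha(Q)=1+\ord_Q(\Omega\wedge\omega)+c\ord_Q(s).
\]
A prime divisor of $\cW$ outside the toroidal boundary has $\alpha=1$. A boundary component has
\[
\alpha=\ord(R)+\textstyle\sum_j\ord(u_j)+c\ord(s).
\]
Thus $0<\alpha(\cE_j)\le1$, and $\alpha\ge1$ on all other prime divisors of $\cW$. Consequently
\[
K_\cW+\cB\sim_\Q\Theta,\qquad\text{where }\ \cB=\sum_j(1-\alpha(\cE_j))\cE_j,\quad\Theta=\sum_{\alpha(Q)>1}(\alpha(Q)-1)Q .
\]
By the choice of $\cW$, every prime divisor of $T$ is dominated by a prime divisor that is not a component of $\Theta$.

The general fibre of $\cW\to T$ is birational to an IHS manifold. So the $(K_\cW+\cB)$-MMP over $T$ ends with a good minimal model $(\cX,\cB)$, and it contracts only components of $\Theta$. The push-forward of $\Theta$ is semiample over $T$ and has Iitaka dimension zero on the generic fibre. It is therefore vertical, hence very exceptional, hence zero by the negativity lemma. We conclude that
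\begin{equation}\label{eq:trivial}
\dv(\Omega\wedge\omega)+c\dv(s)+\cB=0\quad\text{on }\cX .
\end{equation}
The same equation holds on every birational contraction $\cX'$ of $\cX$, so all the pairs $(\cX',\cB)$ have log discrepancies $\alpha$. By Remark \ref{rem:smooth}, $(\cX,\cB)\to T$ is an IHS fibration.

Let $s,h_1,\dots,h_k$ be any \'etale-local coordinates at a point of $T_0$. We claim that
\begin{equation}\label{eq:lc}
\bigl(\cX',\ \cB+c\dv(s)+\textstyle\sum_j\dv(h_j)\bigr)\ \text{ is lc.}
\end{equation}
Near the centre on $\cW$ of a divisor $Q$, lift a generator of the relative log canonical bundle to a logarithmic $d$-form $\eta$. The form $\eta\wedge\omega/(h_1\cdots h_k)$ is a combination, with regular coefficients, of wedge products of logarithmic differentials of functions. So it has at most a simple pole along $Q$. Since $R\ge0$, we get
\[
\alpha(Q)\ge c\ord_Q(s)+\textstyle\sum_j\ord_Q(h_j),
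\]
which is \eqref{eq:lc}.

\medskip
\emph{Step 5. Restriction to the curves.}
Extend the $\cL_j$ from the generic fibre to divisors on $\cX$, and put
\[
\cD(v)=\sum x_j\cL_j+\sum y_j\cE_j .
\]
The classes $\cD(v)$ with $v\in\Pi\times\R^r$ form a rational polyhedral cone in $\Eff(\cX/T)$. Let $\cM\ni\cX$ be the finite set given by Lemma \ref{lem:finite}. Call a $\Q$-factorial member $\cX'$ of $\cM$ \emph{full} if $\cX\dashrightarrow\cX'$ contracts neither a horizontal divisor nor any $\cE_j$. Let $\Sigma$ be the set of cones
\[
\sigma(\cX')=\{v\in\Pi\times\R^r\mid\cD(v)\text{ is nef over $T$ on }\cX'\},\qquad\cX'\text{ full}.
\]

There is a dense open subset of $T$ over which the following hold. The full models are smooth over the base. They are isomorphic to the pull-back of $\cY$, compatibly with the $\cL_j$, outside subsets of codimension at least two in every fibre. Finally, a morphism between members of $\cM$ that contracts a horizontal divisor contracts a divisor in every fibre. By \eqref{eq:generic}, we may assume that every $C_i\setminus\{o\}$ maps to this open set. Fix $i$, write $C=C_i$ and $X=X_i$, and put $\cX'_C=\cX'\times_TC$.

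\smallskip
\emph{Claim.} Let $\cX'$ be full.
\begin{enumerate}[(i)]
\item $\cX'_C$ is a small modification of $X$, and the $\cE_j$ restrict to the $r$ distinct components of its special fibre.
\item Let $\varphi\colon\cX'\to\cX''$ be a birational morphism over $T$ to a normal variety. If $\varphi$ does not contract $\cE_j$, it is an isomorphism at the generic point of $\cE_j|_{\cX'_C}$.
\end{enumerate}

\emph{Proof of the Claim.} \'Etale locally on $T$, the curve $C$ is cut out by functions $h_1,\dots,h_k$ as in \eqref{eq:lc}. So Lemma \ref{lem:restrict} applies: $\cX'_C$ is normal, and $\cX'$ is smooth at its codimension one points. Take residues in \eqref{eq:trivial} at these points. We find that every component $E$ of the special fibre satisfies
\[
w(E)+c\,m(E)=1-\operatorname{coeff}_E\bigl(\cB|_{\cX'_C}\bigr)\le1,
\]
so it belongs to $I_i$.

The divisor $\cE_j$ is $\Q$-Cartier and surjects onto $T_0$. It therefore restricts to a nonzero effective divisor on $\cX'_C$, with integer coefficients by the smoothness just noted. Let $n_j\ge1$ be the sum of these coefficients. By \eqref{eq:trivial} the $\cE_j$ are the only components of $\dv(s)$ on $\cX'$: any other component of $\dv(s)$ on $\cW$ has $\alpha>1$ and was contracted. Adding up the coefficients of $\dv(s)$ on $\cX'_C$, and using \eqref{eq:sum} and \eqref{eq:type}, we get
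\[
m_1\le\sum_jn_j\ord_{\cE_j}(s)=\sum_{E\subset(\cX'_C)_o}m(E)\le\sum_{E\in I_i}m(E)=m_1 .
\]
So every $n_j$ equals one and all $r$ members of $I_i$ occur. This proves (i).

For (ii), the general fibre of $\varphi(\cE_j)\to T_0$ has dimension $d$, so every fibre has dimension at least $d$. By (i), the fibre over $o$ is the image of the irreducible $d$-dimensional variety $\cE_j|_{\cX'_C}$, which is therefore not contracted. A general point of this variety lies on no other component of the special fibre, so it is isolated in its $\varphi$-fibre. Zariski's main theorem gives (ii).

\medskip
\emph{Step 6. Conclusion.}
Using (i) for $\cX$, let $E_j$ and $L_j$ be the strict transforms on $X$ of the restrictions of $\cE_j$ and $\cL_j$ to $\cX_C$. Let $v$ and $X'$ be as in $(*)$. Then $D(v)$ is movable over $C$. Take a $\cD(v)$-MMP
\[
\cX=\cX^0\dashrightarrow\cX^1\dashrightarrow\dots\dashrightarrow\cX^e
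\]
inside $\cM$. We show by induction on $t$ that $\cX^t$ is full and that, for every $v'$, the divisor $\cD(v')$ restricts on $\cX^t_C$ to the strict transform of $D(v')$.

Suppose that the step starting from $\cX^t$ contracts a horizontal divisor or some $\cE_j$. Then a prime divisor of $\cX^t_C$ is covered by $D(v)$-negative curves contained in fibres, which contradicts movability. So $\cX^{t+1}$ is full. By the Claim and the choice of the open set, $\cX^t\dashrightarrow\cX^{t+1}$ is an isomorphism near all codimension one points of $\cX^t_C$ and of $\cX^{t+1}_C$. Hence restriction commutes with strict transform, and the induction is complete.

Now $v$ lies in $\sigma=\sigma(\cX^e)\in\Sigma$, and $D(v')$ is nef over $C$ on $\cX^e_C$ for all rational $v'\in\sigma$. The varieties $\cX^e_C$ and $X'$ are isomorphic in codimension one, and $D(v)$ is nef on the first and ample on the second. By the negativity lemma its two pull-backs to a common resolution agree, so $\cX^e_C\dashrightarrow X'$ is a small morphism. If $v'\in\sigma$ and $D(v')$ is $\Q$-Cartier on $X'$, its pull-back to $\cX^e_C$ is its strict transform, which is nef. This proves $(*)$. So $(m_0,\Sigma)$ works for our whole subsequence, a contradiction.
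\end{proof}

\section{Fibrations in IHS manifolds}

Let $Y$ be the generic fibre of an IHS fibration over a base with function field $K$. Put $N(Y)=\Pic(\overline Y)^{\operatorname{Gal}(\overline K/K)}$. It is an integral lattice containing $\Pic(Y)$ with finite index.

\begin{proposition}\label{prop:generic}
Fix $\mathfrak D$ and $\delta$. There is a finite list of data, each consisting of
\begin{itemize}
\item[-] a lattice $N$ of signature $(1,n-1)$ and a basis $\ell_1,\dots,\ell_n$ of $N_\Q$,
\item[-] an open cone $M\subset\Pos(N)$ and a group $\Gamma\subset O(N)$,
\item[-] a smooth projective family $\cY\to Z$ of IHS manifolds, with relatively ample line bundles $\cL_1,\dots,\cL_n$ having the same Gram matrix as the $\ell_j$,
\end{itemize}
with the following property. Let $Y$ be of type $\mathfrak D$ with $|\operatorname{disc}\Pic(Y)|\le\delta$. For one member of the list there is an isometry $N(Y)\simeq N$ that identifies $\Mov^\circ(Y)$ with $M$ and the image of $\Bir(Y)$ with $\Gamma$. Moreover there is a point $\gamma\in Z(K)$ such that $\cY_\gamma$ is an SQM of $Y$ on which $\cL_j$ has class $\ell_j$.
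\end{proposition}

\begin{proof}
The rank and discriminant of $N(Y)$ are bounded, so we may fix $N=N(Y)$. Let $O^+(N)$ be the finitely generated group of isometries preserving $\Pos(N)$.

\emph{Step 1. Walls.} There is a constant $b$, depending only on $\mathfrak D$ and $\delta$, such that every wall of $\overline Y$ meeting $\Pos(N)$ cuts $N_\R$ along a member of the locally finite arrangement
\[
\mathcal H_N=\{z^\perp\mid z\in N^*,\ -b\le q(z)<0\}.
\]
For $b_2\ge5$ this follows from (H4). Indeed the orthogonal projection $\Pic(\overline Y)\to N^*$ does not decrease $q$, and it kills no MBM class by Remark \ref{rem:smooth}. For $n=1$ no wall meets $\Pos(N)$. In the remaining case $b_2=4$ and $n=2$, so the transcendental lattice is definite of rank two and bounded discriminant. By (H2) and the Torelli theorem \cite{Ver13}, $\overline Y$ then lies in finitely many birational classes. Each has finitely many $O(N)$-orbits of walls, by the cone theorem for $\overline Y$.

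\emph{Step 2. The family.} Fix a chamber $M_0\subset\Pos(N)$ of $\mathcal H_N$. It lies in a single chamber of (H4). The element of $W_{\rm Exc}$ that moves it into $\Mov^\circ(\overline Y)$ is unique, so it commutes with the Galois group and preserves $N$. After changing the isometry by this element, $M_0$ lies in the ample cone of an IHS birational model of $\overline Y$. This model is defined over $K$, being the ample model of a line bundle on $Y$. Call it $Y'$.

Fix a basis $\ell_1,\dots,\ell_n\in M_0\cap N$ of $N_\Q$. The index of $\Pic(Y')$ in $N$ is at most $\delta$, and the Hilbert polynomials of the $\ell_j$ depend only on $\mathfrak D$ and $q$. By Matsusaka's theorem we may multiply the $\ell_j$ by an integer independent of $Y$ so that they become very ample line bundles. They embed $Y'$ in a fixed product of projective spaces with a fixed Hilbert polynomial. Take for $Z$ the reduced open subscheme of the Hilbert scheme that parametrises IHS manifolds of type $\mathfrak D$ with the prescribed Gram matrix.

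\emph{Step 3. The group.} We construct a subgroup $O_Y\subset O^+(N)$ of bounded index such that
\begin{equation}\label{eq:torelli}
g\in O_Y,\quad g\Mov^\circ(Y)\cap\Mov^\circ(Y)\ne\emptyset\quad\Longrightarrow\quad g\text{ is induced by }\Bir(Y).
\end{equation}
An element $g$ acting trivially on $N^*/N$ extends by the identity on $N^\perp$ to a Hodge isometry of $\Lambda$. This extension commutes with the Galois action on $\ell$-adic cohomology. By (H2) it is a monodromy operator for all $g$ in a subgroup $O_1$ of bounded index. Write it as $w_gf_g$ with $w_g\in W_{\rm Exc}$ and $f_g\in\Mon^2_{\Bir}$. The map $g\mapsto f_g$ is a homomorphism. The Galois group normalises both factors, so it commutes with $f_g$.

Let $H\subset\Bir(\overline Y)$ be the preimage of $\{f_g\mid g\in O_1\}$, and let $H_0$ be the finite kernel in (H3). The group $H$ has a bounded number of generators, and the Galois group acts on it preserving every coset of $H_0$. So it acts through boundedly many automorphisms, each of which fixes a subgroup of index at most $|H_0|$. Hence $H\cap\Bir(Y)$ has bounded index in $H$. Let $O_Y$ consist of the $g\in O_1$ for which $f_g$ comes from this subgroup. Since $N$ contains an ample class, we have $\Mov^\circ(Y)=N_\R\cap\Mov^\circ(\overline Y)$. The hypothesis of \eqref{eq:torelli} therefore forces $w_g=1$, as required.

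\emph{Step 4. The cone.} There is a subgroup $O_0\subset O^+(N)$ of finite index contained in every $O_Y$. By \eqref{eq:torelli} the $O_0$-translates of $\Mov^\circ(Y)$ are equal or disjoint. So $\Mov^\circ(Y)$ is the connected component containing $M_0$ of an $O_0$-invariant union of cells of $\mathcal H_N$.

There are finitely many $O_0$-orbits of cells in $\Pos(N)$. Indeed, by reduction theory $\Pos(N)$ is covered by the translates of one rational polyhedral cone in its closure, and only finitely many hyperplanes of $\mathcal H_N$ meet this cone inside $\Pos(N)$ \cite[\S3]{MY15}. This leaves finitely many possibilities for $M=\Mov^\circ(Y)$. The group $\Gamma$ lies between the stabilisers of $M$ in $O_0$ and in $O^+(N)$, so it also has finitely many possibilities.
\end{proof}

By \cite[Theorem 1.0.5]{Tak21}, the translates under $\Gamma$ of some rational polyhedral cone in $\overline M$ cover $M$. In particular $\Gamma$ is finitely generated. We identify $N_\R$ with $\R^n$ through the $\ell_j$. By (H1), every rational polyhedral cone $\Pi\subset\overline M$ then satisfies the condition of Set-up \ref{setup}.

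\begin{proof}[Proof of Theorem \ref{thm:main}]
We may fix one member of the list in Proposition \ref{prop:generic}. In Steps 1 to 3 we assume that $(X,B)$ is its own terminalisation.

\emph{Step 1. Vertical classes and the group.}
Let $V_0\subset V$ be spanned by the components of the reducible fibres. The only relations among these components are the fibres themselves, and $V/V_0=N_\Q$. So there are at most $2\rho$ of them. We may fix the numbers $r_1,\dots,r_p$ of components of the reducible fibres.

A nonzero class in $(V_0)_\R$ is represented by a nonzero effective very exceptional divisor, so it does not lie in $\overline{\Mov}(X/C)$. A movable divisor on $Y$ extends to a movable divisor on $X$. Hence
\begin{equation}\label{eq:compact}
\text{the fibres of }\overline{\Mov}(X/C)\to N_\R\text{ over $M$ are nonempty and compact,}
\end{equation}
and $\overline{\Mov}(X/C)=\overline\cA$ contains no line.

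An element of $\Bir(Y)$ multiplies a volume form of $Y$ by a function on $C$ of modulus one, hence by a constant. So it preserves the log discrepancies of $(X,B)$. The prime divisors on $X$ are exactly the divisors of log discrepancy at most one. Thus $\PsAut(X/C,B)=\Bir(Y)$.

Let $\mathfrak S$ be the permutation group of the components of the reducible fibres, and let $\overline G$ be the image of $G$ in $\Gamma\times\mathfrak S$. It has index at most $|\mathfrak S|$, so there are finitely many possibilities for it. Fix $\overline G$ and generators $g_1,\dots,g_e$. Choose a rational polyhedral cone $\Pi\subset\overline M$ with $\Gamma\cdot\Pi\supset M$. Take it large enough to contain a nonempty open set $U\subset M$ together with all the $g_jU$.

\emph{Step 2. The chambers over $\Pi$.}
Apply Theorem \ref{thm:local} to $\Pi$ with $r=r_1,\dots,r_p$ and $r=1$. It bounds the multiplicities of the fibres, so we may fix those of the reducible ones. Choose global $\Q$-divisors $L_j$ that agree, up to $\Q$-linear equivalence, with the extensions it provides near the reducible fibres. Near an irreducible fibre any two extensions are numerically equivalent. We obtain a surjection
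\[
D\colon\Q^n\times\Q^{r_1}\times\dots\times\Q^{r_p}\to V
\]
with fixed kernel, which identifies $V$ with a fixed vector space.

Put $P=\Pi\times\R^{r_1}\times\dots\times\R^{r_p}$. Pull back to $P$ the cones given by Theorem \ref{thm:local} for the reducible fibres, and the cones $\{x\mid(x,0)\in\sigma\}$ for $r=1$. Choose a finite rational hyperplane arrangement for which $P$ and all these cones are unions of cells. It does not depend on $X$.

Suppose that a cell $\kappa\subset P$ meets $D^{-1}\Amp(X'/C)$ for an SQM $X'$. Then it does so at a rational point $v$. Apply $(*)$ to $v$ at every point $o\in C$. The resulting cone contains $\kappa$, so $D(\kappa)$ is nef on every fibre of $X'$. A relatively open convex set of nef classes that contains an ample class consists of ample classes. Hence $D(\kappa)\subset\Amp(X'/C)$. We have shown that
\begin{equation}\label{eq:cells}
P\cap D^{-1}(\cA)\text{ is a union of cells of a fixed finite arrangement.}
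\end{equation}
So we may fix the part of $\cA$ lying over $\Pi$.

\emph{Step 3. Finiteness of the cone data.}
The parts of $\overline{\Mov}(X/C)$ over $U$ and over $g_jU$ are now fixed. At most one linear automorphism of $V$ induces the action of $g_j$ on $V_0$ and on $N_\Q$ and maps the first part onto the second. Indeed, the quotient of two such automorphisms acts by a translation on each fibre over $U$, and this translation is trivial by \eqref{eq:compact}. The same argument shows that $G\to\overline G$ is injective. So $G\subset\mathrm{GL}(V)$ is determined. As $\cA$ lies over $M\subset\Gamma\cdot\Pi$, it is the $G$-orbit of its part over $\Pi$, so it is determined too. Thus there are finitely many cone data, even when the classes of the components of the reducible fibres are included in the datum.

\emph{Step 4. Arbitrary klt pairs.}
Let $X^t\to X$ be a $\Q$-factorial terminalisation \cite[Corollary 1.4.3]{BCHM10}, with cone datum $(V^t,\cA^t,G^t)$. Its exceptional divisors form a set $J$ of components of reducible fibres. It suffices to show that $(V^t,\cA^t,G^t)$ and the classes in $J$ determine the cone datum of $(X,B)$.

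The space $V$ is the quotient of $V^t$ by the span of $J$, and $G$ is the image of the stabiliser of $J$ in $G^t$. The cone $\Mov^\circ(X/C)$ is the image of $\Mov^\circ(X^t/C)$. A class $A\in\Mov^\circ(X/C)$ is nef on some SQM $X'$. Let $A^t\in V^t_\R$ be its pull-back to a terminalisation of $X'$. By the negativity lemma, $A^t$ is the lift of $A$ to $\overline{\cA^t}$ with the largest coefficients along $J$, so it is determined by the data. Consider any nef chamber containing $A^t$, and its smallest face containing $A^t$. The dimension of this face is the relative Picard number of the ample model of $A$. Hence $A\in\cA$ if and only if this dimension is $\dim V$, and $\cA$ is determined.

\emph{Step 5. Fundamental domains.}
The image of $G$ has finite index in $\Gamma$. So there is a rational polyhedral cone in $\overline M$ whose translates under $G$ cover $M$. Its preimage in $V_\R$ is a rational polyhedral cone of effective classes, and the translates of this preimage cover $\Mov^\circ(X/C)$. By (H1) and \cite[Propositions 4.3 and 4.6]{HPX24}, the existence of such a cone implies Conjecture \ref{conj} for all SQMs, and that they are finite in number up to isomorphism.

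By Lemma \ref{lem:loo}, the effective nef and movable cones are then $\Amp(X'/C)^+$ and $\Mov^\circ(X/C)^+$. So they are determined by $\cA$. The image of $\Aut(X'/C,B')$ is the stabiliser in $G$ of the component $\Amp(X'/C)$ of $\cA$. Isomorphism classes of SQMs correspond to $G$-orbits of components of $\cA$. Every contraction of $X'$ is defined, up to automorphisms, by a face of a fundamental domain. Choosing fundamental domains once for each cone datum gives (a), (b) and (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
Let $o\in S$, and let $s,h_1,\dots,h_k$ be coordinates centred at $o$. Apply inversion of adjunction \cite{Kwk07} repeatedly, starting from the klt fibre $X_o$. It shows that the preimage of a smooth subvariety of $S$ is klt, and that
\[
\bigl(X,\ \dv(s)+\textstyle\sum_j\dv(h_j)\bigr)
\]
is lc near $X_o$. It also shows that the preimage of a smooth divisor is a plt Cartier divisor. So every vertical exceptional divisor has log discrepancy greater than one, and $X$ is terminal. For the same reason the restriction $X_C$ to a general smooth curve $C$ through $o$ is a terminal degeneration with $r=1$.

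Vertical prime divisors on $X$ are pull-backs from $S$. After fixing a member of the list in Proposition \ref{prop:generic}, we therefore have $V=N_\Q$ and $G=\Gamma$. Choose a rational polyhedral cone $\Pi\subset\overline M$ with $\Gamma\cdot\Pi\supset M$.

Let $X'$ be an SQM of $X$, and choose the coordinates so that $C=\{h_1=\dots=h_k=0\}$ is general. The map $X\dashrightarrow X'$ is crepant, and $X'$ has smooth general fibre by Remark \ref{rem:smooth}. So Lemma \ref{lem:restrict} shows that $X'_C$ is normal. Taking residues of a common local generator of a multiple of the canonical divisor, we see that $X'_C$ is crepant to $X_C$. Thus $X'_C$ is a small modification of $X_C$.

Now apply $(*)$ with $r=1$ at every point $o\in S$. As in Step 2 above we obtain \eqref{eq:cells} with $P=\Pi$, for an arrangement independent of $X$ and $S$. Hence $\cA=\Gamma\cdot(\cA\cap\Pi)$ has finitely many possibilities. Step 5 applies without change.
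\end{proof}

\section{Two families of K3 surfaces}

We prove the two parts of Proposition \ref{prop:sharp}.

\subsection{Large discriminant}

Let $N_1$ be the orthogonal sum of the hyperbolic plane and $\langle-2\rangle$. For $k\ge2$ let $N_k$ be the same group with the form multiplied by $k$. This even lattice of signature $(1,2)$ is the Picard lattice of a K3 surface $F_k$. Put $X=F_k\times C$, so that $\rho^t=3$.

The lattice $N_k$ has no vector of square $-2$, so the ample cone of $F_k$ is the positive cone. The transcendental lattice has odd rank. Hence every automorphism acts by $\pm1$ on it, and so on $N_k^*/N_k$. Since $\frac1kN_k\subset N_k^*$, the automorphism is congruent to $\pm1$ modulo $k$ on $N_k$. Thus the index of the image of $\Aut(F_k)$ in $O^+(N_1)$ tends to infinity with $k$, and so does the hyperbolic area of a fundamental domain. A hyperbolic polygon with $e$ vertices has area at most $(e-2)\pi$. This proves (a).

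\subsection{Many crepant divisors}

Let $g$ be a very general quartic form, and consider
\[
X_k=\{x_0x_1x_2x_3+s^kg=0\}\subset\PP^3\times C .
\]
Here $C\subset\A^1$ is a neighbourhood of $0$ over which all other fibres are smooth. The Picard group of the generic fibre is generated by the hyperplane class, so $\delta=4$. The special fibre has normal crossings, so $X_k$ is canonical by inversion of adjunction. At the point $(0:0:0:1)$ of that fibre, $X_k$ has the toric singularity $xyz=s^k$. It is given by the cone over the $k$-th dilate of the standard triangle.

Choose a strictly convex lattice pentagon in the interior of this triangle. Give height zero to its vertices and general positive heights to those of the triangle. In the resulting regular subdivision the pentagon is a cell and all other cells are triangles. We obtain a projective crepant modification $\overline X\to X_k$, supported at one point, with five exceptional divisors $E_1,\dots,E_5$. Let $X\to\overline X$ be a small $\Q$-factorialisation. Its special fibre has nine components, so $\rho(X/C)=9$.

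Let $p\in\overline X$ be the point corresponding to the pentagon. Its local class group has rank two and is spanned over $\Q$ by the $E_j$, which are $\Q$-Cartier away from $p$. So the classes that are $\Q$-Cartier at $p$ form a subspace $V'\subset V$ of codimension two. By \cite{BCHM10} there is a small projective morphism $\widetilde X\to\overline X$, an isomorphism near $p$, that makes a basis of $V'$ $\Q$-Cartier. Then $\widetilde X$ is $\Q$-factorial away from $p$. Its small $\Q$-factorialisations correspond to the five triangulations of the pentagon.

Hence exactly five chambers of $\cA$ meet along the ample cone of $\widetilde X$, and the walls between them span the hyperplanes $V'+\Q E_j$. The resulting five points of $\PP(V/V')\simeq\PP^1$ form the Gale transform of the vertices of the pentagon. They determine these vertices up to projective equivalence.

A single cone datum has finitely many orbits of such faces, by Theorem \ref{thm:main}. So it accounts for only finitely many projective equivalence classes of pentagons. As $k$ grows, infinitely many classes occur. This proves (b). \qed

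\begin{thebibliography}{BCHM10}
\small
\bibitem[ADK13]{ADK13} D. Abramovich, J. Denef, K. Karu, \emph{Weak toroidalization over non-closed fields}, Manuscripta Math. 142 (2013).
\bibitem[AK00]{AK00} D. Abramovich, K. Karu, \emph{Weak semistable reduction in characteristic 0}, Invent. Math. 139 (2000).
\bibitem[AV15]{AV15} E. Amerik, M. Verbitsky, \emph{Rational curves on hyperk\"ahler manifolds}, IMRN (2015).
\bibitem[AV17]{AV17} E. Amerik, M. Verbitsky, \emph{Morrison--Kawamata cone conjecture for hyperk\"ahler manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017).
\bibitem[AV20]{AV20} E. Amerik, M. Verbitsky, \emph{Collections of orbits of hyperplane type in homogeneous spaces, homogeneous dynamics, and hyperk\"ahler geometry}, IMRN (2020).
\bibitem[Bir12]{Bir12} C. Birkar, \emph{Existence of log canonical flips and a special LMMP}, Publ. Math. IH\'ES 115 (2012).
\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. Hacon, J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).
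\bibitem[Bou04]{Bou04} S. Boucksom, \emph{Divisorial Zariski decompositions on compact complex manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. 37 (2004).
\bibitem[EFG+25]{EFG25} P. Engel, S. Filipazzi, F. Greer, M. Mauri, R. Svaldi, \emph{Boundedness of some fibered K-trivial varieties}, arXiv:2507.00973.
\bibitem[EM26]{EM26} P. Engel, M. Mauri, \emph{Hyperk\"ahler SYZ conjecture}, arXiv:2610.12277.
\bibitem[Fau25]{Fau25} A. Faucher, \emph{The cone conjecture for primitive symplectic varieties over a field of characteristic zero and an application}, arXiv:2512.19656.
\bibitem[FHS25]{FHS25} S. Filipazzi, C. Hacon, R. Svaldi, \emph{Boundedness of elliptic Calabi--Yau threefolds}, J. Eur. Math. Soc. (2025).
\bibitem[FLTZ25]{FLTZ25} L. Fu, Z. Li, T. Takamatsu, H. Zou, \emph{Finiteness of pointed families of symplectic varieties: a geometric Shafarevich conjecture}, arXiv:2505.15295.
\bibitem[Fuj11]{Fuj11} O. Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. RIMS 47 (2011).
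\bibitem[HX13]{HX13} C. Hacon, C. Xu, \emph{Existence of log canonical closures}, Invent. Math. 192 (2013).
\bibitem[HT13]{HT13} B. Hassett, Y. Tschinkel, \emph{Hodge theory and Lagrangian planes on generalized Kummer fourfolds}, Mosc. Math. J. 13 (2013).
\bibitem[HPX24]{HPX24} A. H\"oring, G. Pacienza, Z. Xie, \emph{On the relative cone conjecture for families of IHS manifolds}, arXiv preprint, October 2024.
\bibitem[Kar00]{Kar00} K. Karu, \emph{Minimal models and boundedness of stable varieties}, J. Algebraic Geom. 9 (2000).
\bibitem[Kat89]{Kat89} K. Kato, \emph{Logarithmic structures of Fontaine--Illusie}, in: Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989.
\bibitem[Kat94]{Kat94} K. Kato, \emph{Toric singularities}, Amer. J. Math. 116 (1994).
\bibitem[Kwk07]{Kwk07} M. Kawakita, \emph{Inversion of adjunction on log canonicity}, Invent. Math. 167 (2007).
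\bibitem[Kaw97]{Kaw97} Y. Kawamata, \emph{On the cone of divisors of Calabi--Yau fiber spaces}, Internat. J. Math. 8 (1997).
\bibitem[Kol92]{Kol92} J. Koll\'ar et al., \emph{Flips and abundance for algebraic threefolds}, Ast\'erisque 211 (1992).
\bibitem[LP16]{LP16} C. Lehn, G. Pacienza, \emph{Deformations of singular symplectic varieties and termination of the log minimal model program}, Algebr. Geom. 3 (2016).
\bibitem[LZ22]{LZ22} Z. Li, H. Zhao, \emph{On the relative Morrison--Kawamata cone conjecture}, arXiv:2206.13701.
\bibitem[LZ26]{LZ26} Z. Li, Z. Zheng, \emph{On the relative Morrison--Kawamata cone conjecture (III): fundamental domains for degenerate cones}, arXiv:2612.23839.
\bibitem[Loo14]{Loo14} E. Looijenga, \emph{Discrete automorphism groups of convex cones of finite type}, Compos. Math. 150 (2014).
\bibitem[Mar11]{Mar11} E. Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in: Complex and differential geometry, Springer, 2011.
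\bibitem[MY15]{MY15} E. Markman, K. Yoshioka, \emph{A proof of the Kawamata--Morrison cone conjecture for holomorphic symplectic varieties of $K3^{[n]}$ or generalized Kummer deformation type}, IMRN (2015).
\bibitem[Mor93]{Mor93} D. Morrison, \emph{Compactifications of moduli spaces inspired by mirror symmetry}, Ast\'erisque 218 (1993).
\bibitem[MN15]{MN15} M. Musta\c t\u a, J. Nicaise, \emph{Weight functions on non-archimedean analytic spaces and the Kontsevich--Soibelman skeleton}, Algebr. Geom. 2 (2015).
\bibitem[OAI26]{OAI26} OpenAI, \emph{The strong hyperk\"ahler SYZ conjecture}, preprint, 2026, github.com/openai/math.
\bibitem[Tak21]{Tak21} T. Takamatsu, \emph{On the finiteness of twists of irreducible symplectic varieties}, arXiv:2106.11651.
\bibitem[Tot10]{Tot10} B. Totaro, \emph{The cone conjecture for Calabi--Yau pairs in dimension 2}, Duke Math. J. 154 (2010).
\bibitem[Ver13]{Ver13} M. Verbitsky, \emph{Mapping class group and a global Torelli theorem for hyperk\"ahler manifolds}, Duke Math. J. 162 (2013); errata, ibid. 169 (2020).
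\end{thebibliography}

\end{document}
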